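# On adaptive resampling in sequential Monte Carlo: critical thresholds and time-uniform Gaussian approximations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sequential Monte Carlo (SMC) algorithms usually resample only when a criterion such as the effective sample size crosses a threshold. The known central limit theorems hold on a fixed time horizon and exclude thresholds equal to a limiting value of the criterion. We find the joint limit law of the resampling times and the errors for all thresholds. The limiting error is Gaussian if and only if all schedules that survive in the limit have the same asymptotic variance, so the central limit theorem can fail. Under strong mixing, we prove a Gaussian coupling that is uniform in time and in the thresholds. For randomized thresholds we obtain a time-uniform Berry–Esseen bound of the optimal order $N^{-1/2}$, where $N$ is the number of particles.

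## 1. Introduction

SMC methods approximate a sequence of distributions by $N$ weighted particles [4]. Resampling keeps the weights from degenerating, but it adds noise. Following Liu and Chen [13], most implementations resample only when the effective sample size (ESS) falls below a threshold. The resampling times then depend on the errors that one wants to analyze.

Del Moral, Doucet and Jasra [5] handled this dependence by a coupling. Their Theorem 2.3 concerns a fixed horizon and almost every choice of thresholds. It shows that, outside an event of exponentially small probability, the adaptive algorithm agrees with one that resamples at deterministic times. A central limit theorem (CLT) follows. The argument has two restrictions. It excludes *ties*, where a threshold equals the limiting criterion, a case left open in [5, Section 5.2]. Its constants also depend on the horizon. Whiteley, Lee and Heine [15] removed both restrictions for $\mathbb L_p$ error bounds, but did not obtain a CLT.

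We address both restrictions at the level of fluctuations. For the two criteria used in [5], we extend the exponential coupling to every threshold, identify the limit law at ties, and determine exactly when it is Gaussian. For the ESS criterion, under the mixing condition of [15], we prove Gaussian approximations at rate $N^{-1/2}$ uniformly in time. These cannot come from coupling with a deterministic schedule, since that coupling can break down after order $\sqrt N$ steps.

Section 2 describes the algorithms and states the results. Section 3 studies deterministic schedules. Section 4 treats arbitrary thresholds on a fixed horizon, and Section 5 proves the time-uniform estimates. Two technical lemmas are proved in the Appendix.

## 2. Adaptive SMC algorithms and main results

### 2.1. Notation and conventions

We use the operator notation $\mu(f)$, $M(f)$, $\mu M$ for measures and kernels. Test functions are bounded and measurable, with supremum norm $\|f\|$ and oscillation $\operatorname{osc}(f)$. The $\mathbb L_m$ norm of a random variable is $\|\cdot\|_m$, and $\Phi$ is the standard normal distribution function. Convergence of random fields means convergence of finite-dimensional distributions.

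### 2.2. Adaptive sequential Monte Carlo methods

Let $(X_k)_{k\ge0}$ be a Markov chain on spaces $E_k$, with initial law $\pi_0$ and transitions $M_k$. Let $G_k:E_k\to(0,1)$, $k\ge1$, be potential functions. The kernel $M_k$ acts on paths by appending a coordinate. For $r<k$ put
$$
W_{r,k}=\prod_{r<j\le k}G_j(x_j),\qquad
\pi_k(f)=\frac{\mathbb E[(fW_{0,k})(X_{0:k})]}{\mathbb E[W_{0,k}(X_{0:k})]},\qquad
\eta_{r,k}=\pi_rM_{r+1}\cdots M_k .
$$
The normalized objects are
$$
\bar G_k=G_k/\eta_{k-1,k}(G_k),\qquad \bar W_{r,k}=\prod_{r<j\le k}\bar G_j,\qquad \bar Q_k(f)=M_k(\bar G_kf),\qquad \bar Q_{k,n}=\bar Q_{k+1}\cdots\bar Q_n .
$$
Thus $\pi_k(f)=\eta_{r,k}(\bar W_{r,k}f)$ and $\pi_k\bar Q_{k,n}=\pi_n$.

A *schedule* is a sequence $\rho=(\rho_k)$ of zeros and ones with $\rho_0=1$. The value $\rho_k=1$ means that we resample at time $k$. Let $r_\rho(k)=\max\{r<k:\rho_r=1\}$, and write $W^\rho_k$, $\bar W^\rho_k$, $\eta^\rho_k$ for $W_{r,k}$, $\bar W_{r,k}$, $\eta_{r,k}$ with $r=r_\rho(k)$.

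The *reference algorithm* with schedule $\rho$ starts at time 1 from $N$ independent paths of law $\eta_{0,1}$. At time $k$ it has paths $X^i_{0:k}$ and measures
$$
\eta^N_k=\frac1N\sum_{i=1}^N\delta_{X^i_{0:k}},\qquad
\pi_k^N(f)=\frac{\eta_k^N(W_k^\rho f)}{\eta_k^N(W_k^\rho)},\qquad \pi_0^N:=\pi_0 .
$$
If $\rho_k=1$, each path is independently kept with probability $\theta W^\rho_k(X^i_{0:k})$ and otherwise replaced by a draw from $\pi_k^N$. The paths are then extended independently by $M_{k+1}$. The parameter $\theta\in[0,1]$ is fixed: $\theta=0$ is multinomial resampling, and $\theta=1$ is the scheme of [5, Section 4.1].

### 2.3. Empirical criteria

Write $W=W_k^\rho$. We consider two criteria $C_k^N$, with limits $C_k^\rho=C_{r_\rho(k),k}$.

- *ESS criterion.* Here $C_k^N=\eta_k^N(W^2)/\eta_k^N(W)^2-1$ and $C_{r,k}=\eta_{r,k}(\bar W_{r,k}^2)-1$. The ESS is $N/(1+C_k^N)$.
- *Entropy criterion.* Here $C_k^N=-\eta^N_k(\log W)$ and $C_{r,k}=-\eta_{r,k}(\log W_{r,k})$. For this criterion only, we assume $\inf G_k>0$ for each $k$.

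Let $(a_m)_{m\ge0}$ be positive thresholds. As in [5], $a_m$ is used after $m$ resampling steps, so the threshold at time $k$ is $a^\rho_k=a_{\rho_1+\dots+\rho_{k-1}}$.

The *adaptive algorithm* builds its schedule $\rho^N$ online, resampling when $C_k^N\ge a_k^{\rho^N}$. The rule $C_k^\rho\ge a_k^\rho$ defines the deterministic schedule $\rho^*$ of [5]. A schedule has a *tie* at time $k$ if $C_k^\rho=a_k^\rho$.

We couple all these algorithms by giving each prefix $\rho_{1:k-1}$ its own independent simulation noise for step $k$. The adaptive algorithm follows the branch selected by its criteria. On $\{\rho^N=\rho\}$ it therefore coincides with the reference algorithm of schedule $\rho$.

### 2.4. Statement of the results

#### 2.4.1. A limiting Gaussian algorithm

Set $\eta_0^\rho=\pi_0$ and $K_1^\rho(x,\cdot)=\pi_0M_1$. For $k\ge2$, set $K^\rho_k=M_k$ if $\rho_{k-1}=0$, and otherwise
$$
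K_k^\rho(x,\cdot)=\theta W^\rho_{k-1}(x)M_k(x,\cdot)+\big(1-\theta W^\rho_{k-1}(x)\big)\pi_{k-1}M_k .
$$
Take independent centered linear Gaussian fields $V_k^\rho$, one for each $k$ and each prefix $\rho_{1:k-1}$, with
$$
\mathbb E[V_k^\rho(\phi)^2]=\eta^\rho_{k-1}\big(K_k^\rho(\phi^2)-(K_k^\rho\phi)^2\big).\tag{2.1}
$$
Starting from $U_0^\rho=Z_0^\rho=0$, define
$$
\begin{aligned}
U^\rho_k(\phi)&=V_k^\rho(\phi)+(1-\rho_{k-1})U^\rho_{k-1}(M_k\phi)+\rho_{k-1}Z^\rho_{k-1}(M_k\phi),\\
Z_k^\rho(f)&=U_k^\rho\big(\bar W_k^\rho(f-\pi_k(f))\big).
\end{aligned}\tag{2.2}
$$
Fix $n$ and $f$, and let $h_k=\bar Q_{k,n}(f-\pi_n(f))$. Since $\pi_k(h_k)=0$, either value of $\rho_{k-1}$ gives $Z_k^\rho(h_k)=V_k^\rho(\bar W^\rho_kh_k)+Z_{k-1}^\rho(h_{k-1})$. Hence
$$
Z_n^\rho(f)=\sum_{k=1}^nV_k^\rho(\bar W_k^\rho h_k),\qquad
\sigma_\rho^2:=\operatorname{Var}Z^\rho_n(f)=\sum_{k=1}^nv_k^\rho,\qquad
v_k^\rho:=\operatorname{Var}V_k^\rho(\bar W_k^\rho h_k).\tag{2.3}
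$$
Note that $v_k^\rho$ depends only on $\rho_{1:k-1}$.

The fluctuation of the criterion is $Y_k^\rho=U_k^\rho(\psi_k^\rho)$, where
$$
\psi_k^\rho=(\bar W_k^\rho)^2-(1+C_k^\rho)(2\bar W_k^\rho-1)\quad\text{(ESS)},\qquad
\psi_k^\rho=-\log W_k^\rho-C_k^\rho\quad\text{(entropy)}.
$$
In both cases $\eta_k^\rho(\psi_k^\rho)=0$.

We define a random schedule $\rho^\infty$ inductively. Given its prefix $\rho_{1:k-1}$, resample if $C^\rho_k>a^\rho_k$, and do not resample if $C^\rho_k<a^\rho_k$. At a tie, resample if and only if $Y_k^\rho>0$ for the ESS criterion, or $Y_k^\rho\ge0$ for the entropy criterion.

#### 2.4.2. Coupling and fluctuations at arbitrary thresholds

Fix the horizon $n$. Let $\mathcal R$ be the set of schedules such that, for $k\le n$, $\rho_k=1$ whenever $C^\rho_k>a^\rho_k$ and $\rho_k=0$ whenever $C^\rho_k<a^\rho_k$. Let $\varepsilon$ be the minimum of $1$ and the non-zero gaps $|C_k^\rho-a_k^\rho|$, $\rho\in\mathcal R$, $k\le n$.

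**Theorem 2.1.** *There are constants $c_1,c_2$, depending only on $n$ and the model, such that for all thresholds and all $N$,*
$$
\mathbb P(\rho^N_{1:n}\notin\mathcal R)\le c_1e^{-N\varepsilon^2/c_2}.
$$

If $\rho^*$ has no tie, then $\mathcal R=\{\rho^*\}$ and we recover the coupling of [5]. For the ESS criterion we do not need their bound on the ratios $G_k(x)/G_k(y)$.

**Theorem 2.2.** *For all thresholds, the adaptive algorithm satisfies, as $N\to\infty$,*
$$
\Big(\rho_k^N,\ \sqrt N(\eta_k^N-\eta_k^{\rho^N}),\ \sqrt N(\pi_k^N-\pi_k)\Big)_{k\le n}
\Longrightarrow\big(\rho^\infty_k,\ U_k^{\rho^\infty},\ Z_k^{\rho^\infty}\big)_{k\le n}.
$$
*For the ESS criterion, $\mathbb P(\rho^N_{1:n}=\rho^*_{1:n})\to1$ if and only if $\rho^*$ has no tie up to time $n$.*

**Theorem 2.3.** *The limit law of $\sqrt N(\pi_n^N-\pi_n)(f)$ is Gaussian if and only if $\sigma_\rho^2$ takes the same value for all $\rho$ with $\mathbb P(\rho^\infty=\rho)>0$.*

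Section 4.3 gives a two-state example, with the customary rule $\mathrm{ESS}\le N/2$, in which the limit is not Gaussian.

#### 2.4.3. Time-uniform estimates

We now use the ESS criterion and multinomial resampling. Assume that, for some $\delta\in(0,1)$ and all $k,x,y$,
$$
M_k(x,\cdot)\ge\delta M_k(y,\cdot),\qquad G_k(x)\ge\delta G_k(y).\tag{M}
$$
The thresholds $a_m$ are independent random variables with values in $[\underline a,\overline a]\subset(0,\infty)$, independent of the simulation noise. Deterministic thresholds are a special case. Put
$$
\lambda=1-\delta^2,\qquad
\omega_k=\sup_{m\ge0,\ r<k}\mathbb E\Big[\frac1{1+N(a_m-C_{r,k})^2}\Big].
$$

**Theorem 2.4.** *Let $n\ge1$, and let $f$ be a function on $E_n$ with $\operatorname{osc}(f)\le1$.*

(a) *There are $c$ and $N_0$, depending only on $(\delta,\underline a,\overline a)$, with the following property. For $N\ge N_0$, on an extended probability space, there are standard normal variables $\xi_k$, each independent of $(\rho^N_{1:k-1},\xi_{1:k-1})$, such that*
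$$
\mathbb E\Big|\sqrt N(\pi_n^N-\pi_n)(f)-\sum_{k=1}^n\big(v_k^{\rho^N}\big)^{1/2}\xi_k\Big|\le\frac c{\sqrt N}.
$$

(b) *If $\operatorname{Var}_{\pi_n}(f)\ge\underline v>0$, there is $c$, depending only on $(\delta,\underline a,\overline a,\underline v)$, such that for all $N$,*
$$
\sup_x\Big|\mathbb P\Big(\frac{\sqrt N(\pi_n^N-\pi_n)(f)}{\sigma_{\rho^N}}\le x\Big)-\Phi(x)\Big|
\le c\Big(\frac1{\sqrt N}+\sum_{k=1}^{n-1}\lambda^{n-k}\omega_k\Big).
$$
*In particular, if the thresholds have densities bounded by $\gamma$, the left side is at most $c'(1+\gamma)/\sqrt N$, uniformly in $n$.*

The last assertion follows from $\omega_k\le4\gamma/\sqrt N$. For deterministic thresholds, (b) shows that the effect of a tie or near tie is forgotten geometrically fast.

The rate $N^{-1/2}$ is optimal already for a binomial proportion, and Section 4.3 shows that the sum in (b) cannot be dropped. No bound on the time between resampling steps is assumed.

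## 3. Convergence analysis of the reference algorithms

In this section $\rho$ is fixed. The first result is standard [2, 4], and we recall the argument.

**Proposition 3.1.** *For $k\le n$, $\|\phi\|\le1$ and $t>0$,*
$$
\mathbb P\big(|(\eta_k^N-\eta_k^\rho)(\phi)|\ge t\big)\le c_1e^{-Nt^2/c_2}.\tag{3.1}
$$
*The fields $\sqrt N(\eta_k^N-\eta_k^\rho)$ and $\sqrt N(\pi_k^N-\pi_k)$, $k\le n$, converge jointly to $U_k^\rho$ and $Z_k^\rho$.*

*Proof.* Given time $k-1$, the particles at time $k$ are independent. The conditional mean of $\eta_k^N(\phi)$ is $\eta_{k-1}^N(M_k\phi)$ if $\rho_{k-1}=0$, and $\pi_{k-1}^N(M_k\phi)$ otherwise. Also,
$$
(\pi_k^N-\pi_k)(f)=\eta_k^N\big(\bar W_k^\rho(f-\pi_k(f))\big)\big/\eta_k^N(\bar W_k^\rho).\tag{3.2}
$$
Hoeffding's inequality and induction give (3.1).

It follows that the conditional variance of $\sqrt N\eta_k^N(\phi)$ converges in probability to (2.1). By Lindeberg's theorem, applied conditionally, the centered term converges to $V_k^\rho(\phi)$ jointly with the earlier fields and independently of them. With (3.2) and Slutsky's lemma this gives (2.2). ∎

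**Lemma 3.2.** *$\operatorname{Var}U_k^\rho(\phi)=0$ only if $\phi$ is $\eta_k^\rho$-almost surely constant.*

*Proof.* Let $r=r_\rho(k)$ and $\phi_j=M_{j+1}\cdots M_k\phi$. By (2.2), $U_k^\rho(\phi)$ is the sum of the independent variables $Z_r^\rho(\phi_r)$ and $V_j^\rho(\phi_j)$, $r<j\le k$.

For $j>r+1$, the variance of $V_j^\rho(\phi_j)$ is $\eta_{r,j}((\phi_j-\phi_{j-1})^2)$. For $j=r+1$, it is at least $b\operatorname{Var}_{\eta_{r,r+1}}(\phi_{r+1})$, where $b=1-\theta\eta_r^\rho(W_r^\rho)>0$, or $b=1$ if $r=0$. The martingale decomposition of $\phi$ under $\eta_{r,k}$ now gives $\operatorname{Var}U_k^\rho(\phi)\ge b\operatorname{Var}_{\eta_k^\rho}(\phi)$. ∎

Call a tie *flat* if $\psi_k^\rho=0$ almost surely under $\eta_k^\rho$. For the entropy criterion this means that the weight is constant. For the ESS criterion with threshold $a$, it means that $\bar W_k^\rho$ takes only the two values $1+a\pm\sqrt{a(1+a)}$.

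**Lemma 3.3.** *Suppose that $\rho$ has a tie at time $k$.*

(i) *If the tie is not flat, then $\sqrt N(C_k^N-C_k^\rho)=\sqrt N\eta_k^N(\psi_k^\rho)+o_{\mathbb P}(1)$ and $\operatorname{Var}Y_k^\rho>0$.*

(ii) *If it is flat, then $Y_k^\rho=0$. Moreover, $\mathbb P(C_k^N\ge C_k^\rho)$ tends to $0$ for the ESS criterion and equals $1$ for the entropy criterion.*

*Proof.* For the entropy criterion, $C_k^N-C_k^\rho=\eta_k^N(\psi_k^\rho)$. For the ESS criterion, put $m=\eta_k^N(\bar W_k^\rho)$. Expanding the square gives
$$
m^2(C_k^N-C_k^\rho)=\eta_k^N(\psi_k^\rho)-(1+C_k^\rho)(m-1)^2.\tag{3.3}
$$
Proposition 3.1 and Lemma 3.2 give (i).

By induction, the law of each particle path is absolutely continuous with respect to that of $X_{0:k}$. The latter is equivalent to $\eta_k^\rho$, because the potentials are positive. At a flat tie we therefore have $\eta_k^N(\psi_k^\rho)=0$ almost surely, and $Y_k^\rho=0$ by Proposition 3.1. This settles the entropy case.

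In the ESS case, (3.3) shows that $C_k^N\ge C_k^\rho$ only if $m=1$. The variance of $\bar W_k^\rho$ is $a_k^\rho>0$. By Lemma 3.2, $\sqrt N(m-1)$ has a non-degenerate Gaussian limit, so $\mathbb P(m=1)\to0$. ∎

## 4. Asymptotic analysis at arbitrary thresholds

### 4.1. The coupling and the limit law

*Proof of Theorem 2.1.* Suppose that $\rho^N\notin\mathcal R$, and let $k$ be the first time at which it violates the defining conditions. Its prefix $\rho^N_{1:k-1}$ extends to some $\rho\in\mathcal R$. The reference algorithm with that schedule has $|C_k^N-C_k^\rho|\ge\varepsilon$.

By (3.1), together with (3.3) in the ESS case, this event has probability at most $c_1e^{-N\varepsilon^2/c_2}$ for suitable constants. Sum over $k$ and the at most $2^n$ schedules. ∎

*Proof of Theorem 2.2.* Fix $\rho$. The event $\{\rho^N=\rho\}$ is exactly the event that the reference algorithm with schedule $\rho$ satisfies $1\{C_k^N\ge a_k^\rho\}=\rho_k$ for all $k\le n$.

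Away from ties and at flat ties, these indicators converge in probability to the constants prescribed in Section 2.4.1. At the other ties they converge to $1\{Y_k^\rho>0\}$, jointly with all the error fields, because $Y^\rho_k$ has no atom. These statements follow from Proposition 3.1 and Lemma 3.3.

Hence, for any bounded continuous function $F$ of finitely many errors,
$$
\mathbb E\big[1\{\rho^N=\rho\}F(\text{errors})\big]\longrightarrow\mathbb E\big[1\{\rho^\infty=\rho\}F(U^\rho,Z^\rho)\big].
$$
Summing over $\rho$ proves the convergence.

If $\rho^*$ has no tie, then $\rho^\infty=\rho^*$. Otherwise, let $k$ be its first tie. Then $\rho_k^*=1$, while for the ESS criterion $\mathbb P(\rho_k^\infty=1)$ is $1/2$ or $0$. ∎

### 4.2. When is the limit Gaussian?

The limit is a Gaussian martingale whose variances depend on its past. Such a variable can be Gaussian even though its total variance is random: this is the counterexample of Kleptsyn and Kurtzmann [12] to Cantelli's conjecture. We rule this out by using the polyhedral form of the decisions.

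For a word $w$ whose letters are positive numbers, define
$$
J_\emptyset=1,\qquad J_{\alpha w}(t)=\int_0^te^{-\alpha s^2}J_w(s)\,ds .
$$

**Lemma 4.1.** *Let $\xi$ be standard normal in $\mathbb R^d$, let $b\in\mathbb R^d$, and let $\mathcal C$ be a polyhedral cone with non-empty interior. Then $F(t)=\mathbb P(\xi+tb\in\mathcal C)$ equals $F(0)$ plus a finite real linear combination of the $J_w$, $w\ne\emptyset$.*

*Proof.* We use induction on $d$, the case $d=0$ being trivial. Let $\mathcal C_j$ be the facets of $\mathcal C$, with inner unit normals $n_j$. The divergence theorem gives
$$
F'(t)=\sum_j\frac{\langle b,n_j\rangle}{\sqrt{2\pi}}\,e^{-\langle b,n_j\rangle^2t^2/2}\,\mathbb P(\xi_j+tb_j\in\mathcal C_j),
$$
where $\xi_j$ and $b_j$ are the projections of $\xi$ and $b$ on $n_j^\perp$. The terms with $\langle b,n_j\rangle=0$ vanish. Apply the induction hypothesis to the others and integrate. ∎

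Let $\mathbb K$ be the field of quotients of finite sums $\sum_jp_j(t)e^{\mu_jt^2}$, with real polynomials $p_j$ and real $\mu_j$. The next lemma is proved in the Appendix.

**Lemma 4.2.** *The functions $J_w$ are linearly independent over $\mathbb K$.*

*Proof of Theorem 2.3.* Let $Z=Z_n^{\rho^\infty}(f)$. Given the fields used before time $k$, the $k$th term of (2.3) is centered normal with variance $v_k^{\rho^\infty}$. Therefore
$$
\mathbb EZ=0,\qquad \mathbb E\exp\big(tZ-t^2\sigma^2_{\rho^\infty}/2\big)=1 .
$$
If $\sigma_{\rho^\infty}$ is constant, $Z$ is Gaussian.

Conversely, suppose that $\mathbb Ee^{tZ}=e^{s^2t^2/2}$. Fix $\rho$ with $p_\rho=\mathbb P(\rho^\infty=\rho)>0$. Represent $Z_n^\rho(f)$ and the $Y_k^\rho$ as linear functions of a standard normal vector $\xi$. Then $Z_n^\rho(f)=\langle b,\xi\rangle$ with $|b|=\sigma_\rho$. Up to a null set, $\{\rho^\infty=\rho\}=\{\xi\in\mathcal C\}$ for a polyhedral cone $\mathcal C$ with non-empty interior. By Lemma 4.1,
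$$
\mathbb E\big[e^{tZ}1\{\rho^\infty=\rho\}\big]=e^{\sigma_\rho^2t^2/2}\,\mathbb P(\xi+tb\in\mathcal C)
=e^{\sigma_\rho^2t^2/2}\Big(p_\rho+\sum_{w\ne\emptyset}c_{\rho,w}J_w(t)\Big).
$$
Sum over $\rho$ and use Lemma 4.2 to identify the coefficient of $J_\emptyset$. This gives
$$
\sum_\rho p_\rho e^{\sigma_\rho^2t^2/2}=e^{s^2t^2/2}.
$$
Since the $p_\rho$ are positive, every $\sigma_\rho^2$ equals $s^2$. ∎

### 4.3. An example

Take the ESS criterion with $a_0=1$, and let $\theta=0$ and $n=2$. Let $X_1$ be Bernoulli$(1/5)$, independent of $X_0$, with $G_1(0)=1/8$ and $G_1(1)=3/4$. Then $\bar G_1$ takes the values $1/2$ and $3$, and $C_{0,1}=1$. There is a tie at time 1.

Let $G_2$ be constant, $M_2(x,\cdot)=\frac12\delta_x+\frac12\mathrm{Bernoulli}(3/5)$, and $f(x_2)=x_2$. Condition (M) holds. We have $h_1(x)=(x-3/5)/2$, and $\psi_1$ takes the values $1/4$ and $-1$. Thus $\bar G_1h_1=-\frac35\psi_1$ and $v_1=0.09$. Also $v_2=0.24$ with resampling and $v_2=0.33$ without it.

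For independent standard normal $\xi_1,\xi_2$, the limiting error is therefore
$$
Z=0.3\,\xi_1+\big(\sqrt{0.24}\,1_{\xi_1<0}+\sqrt{0.33}\,1_{\xi_1>0}\big)\xi_2 .
$$
It is centered with $\mathbb EZ^3=0.081/\sqrt{2\pi}$, so it is not Gaussian. Dividing by the standard deviation of the realized schedule does not restore a standard normal limit, because
$$
\mathbb E[Z/\sigma_{\rho^\infty}]=\frac{0.3}{\sqrt{2\pi}}\big(0.42^{-1/2}-0.33^{-1/2}\big)\ne0 .
$$

## 5. Time-uniform estimates

We work in the setting of Section 2.4.3. The letter $c$ denotes constants depending only on $(\delta,\underline a,\overline a)$, and in Section 5.5 also on $\underline v$. We assume $N\ge N_0$, since part (b) is trivial for bounded $N$.

From now on $\pi_k$, $\pi_k^N$ and $\nu_k:=\pi_{k-1}M_k$ denote marginals on $E_k$. Write $r^N(k)=r_{\rho^N}(k)$ and $B=1+\overline a$. Let $\mathcal F_k$ be generated by all the thresholds and by the adaptive particles up to time $k$.

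### 5.1. Stability and $\mathbb L_m$ bounds

For every non-negative function $F$ of $X_{r+1:k}$, condition (M) gives
$$
\delta\,\eta_{r,k}(F)\le\mathbb E[F\mid X_r=x]\le\delta^{-1}\eta_{r,k}(F).\tag{5.1}
$$
In particular, $\bar Q_{k,n}(1)$ lies in $[\delta,1/\delta]$, as does $\bar G_k$.

The operator $\bar Q_{k,n}(\cdot)/\bar Q_{k,n}(1)$ is the product of the Markov kernels $R_j(x,dy)\propto M_j(x,dy)\,G_j(y)\bar Q_{j,n}(1)(y)$, $k<j\le n$. These satisfy $R_j(x,\cdot)\ge\delta^2R_j(y,\cdot)$. Put $\Psi_{k,n}(\mu)=\mu\bar Q_{k,n}/\mu\bar Q_{k,n}(1)$. For every probability measure $\mu$, we obtain
$$
\big\|\bar Q_{k,n}\big(\phi-\Psi_{k,n}(\mu)(\phi)\big)\big\|\le\delta^{-1}\lambda^{n-k}\operatorname{osc}(\phi).\tag{5.2}
$$

Let $u_k^i$ be the normalized weights carried into step $k$. They equal $1/N$ if $\rho^N_{k-1}=1$. Given $\mathcal F_{k-1}$, the $X_k^i$ are independent, and
$$
\sum_iu_k^i\operatorname{Law}(X_k^i\mid\mathcal F_{k-1})=\pi^N_{k-1}M_k,\qquad 1\le N\sum_i(u_k^i)^2\le B.\tag{5.3}
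$$
The upper bound is enforced by the ESS rule. Its use for stability is due to [15], and the next lemma is a version of their Theorem 2.

**Lemma 5.1.** *For $m\le3$ and all $n$, $\ \|(\pi_n^N-\pi_n)(\phi)\|_m\le c\operatorname{osc}(\phi)/\sqrt N$.*

*Proof.* The error is the sum over $1\le k\le n$ of $\Psi_{k,n}(\pi_k^N)(\phi)-z_k$, where $z_k=\Psi_{k-1,n}(\pi_{k-1}^N)(\phi)$. The $k$th term equals
$$
\frac{\sum_iu_k^i\big(\bar G_k\bar Q_{k,n}(\phi-z_k)\big)(X_k^i)}{\sum_iu_k^i\big(\bar G_k\bar Q_{k,n}(1)\big)(X_k^i)} .
$$
The denominator is at least $\delta^2$, and the numerator is conditionally centered. By (5.2), (5.3) and Hoeffding's inequality, the term has norm at most $c\lambda^{n-k}\operatorname{osc}(\phi)/\sqrt N$. ∎

### 5.2. The block since the last resampling

The last resampling time is random and may be arbitrarily far in the past. We control it by measuring time with the additive quantity
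$$
I_{r,k}=\sum_{r<j\le k}\iota_j,\qquad \iota_j=\operatorname{Var}_{\nu_j}(\log G_j)\le\iota^*:=(\log\delta)^2 .
$$
The following lemma is proved in the Appendix.

**Lemma 5.2.** *There are $c_0,c>0$ such that, for all $r<k$ and all integers $1\le s\le9$,*
$$
\eta_{r,k}(\bar W_{r,k}^2)\ge e^{c_0I_{r,k}},\qquad \eta_{r,k}(\bar W_{r,k}^s)\le e^{cI_{r,k}} .
$$

Fix $L>3\iota^*$ such that $\delta^3e^{c_0(L-2\iota^*)}>128B^2$, and define
$$
\ell(p)=\min\{r\ge0:I_{r,p}\le L\}.
$$
When $\rho_r^N=1$, let $\eta^N_{r,p}$ be the empirical measure at time $p$ on the branch that resamples at $r$ and never afterwards. Given $\mathcal F_r$, its $N$ excursions are i.i.d. and start from $\pi_r^N$. It equals $\eta_p^N$ on $\{r^N(p)=r\}$. Put $\Delta_{r,p}=\sqrt N(\eta_{r,p}^N-\eta_{r,p})$.

**Lemma 5.3.** *Let $p\ge1$, $\ell=\ell(p)$ and $\chi_p=1+C_{r^N(p),p}$. Then:*

(i) $\mathbb E[\chi_p1\{r^N(p)<\ell\}]\le c/N$;

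(ii) $\sum_{\ell\le r<p}\mathbb P(\rho^N_r=1)\le c$;

(iii) $\sum_{\ell\le r<p}\mathbb E\big[\rho_r^N|\Delta_{r,p}(\bar W_{r,p}^s\phi)|^3\big]\le c\|\phi\|^3$ *for $s\in\{1,2,3\}$ and $\phi$ on $E_p$.*

*Proof.* (i) Assume $\ell>0$, so that $L-2\iota^*<I:=I_{\ell,p-1}\le L$. Condition on $\mathcal F_\ell$, suppose that $\rho_\ell^N=0$, and write $u^i=u^i_{\ell+1}$.

The set $\mathcal J=\{i:u^i\ge1/(2N)\}$ carries weight at least $1/2$. By (5.3) and the Cauchy–Schwarz inequality, $|\mathcal J|\ge N/(4B)$.

Continue without resampling, and let $w_i$ be the value of $\bar W_{\ell,p-1}$ on the $i$th path. The $w_i$ are conditionally independent. By (5.1) and Lemma 5.2, their conditional moments satisfy
$$
\mathbb Ew_i\le1/\delta,\qquad \mathbb Ew_i^2\ge\delta e^{c_0I},\qquad \mathbb Ew_i^4\le c.
$$
Chebyshev's inequality shows that, with conditional probability at least $1-c/N$,
$$
\sum_iu^iw_i\le\frac2\delta,\qquad
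N\sum_i(u^iw_i)^2\ge\frac1{4N}\sum_{i\in\mathcal J}w_i^2\ge\frac{\delta e^{c_0I}}{32B}.
$$
By the choice of $L$, the criterion at time $p-1$ then exceeds $\overline a$. So the conditional probability of no resampling in $[\ell,p)$ is at most $c/N$.

Apply this to successive windows, with $\ell^j$ the $j$th iterate of $\ell(\cdot)$. We get $\mathbb P(r^N(p)<\ell^j(p))\le(c/N)^j$. On $\{r^N(p)\ge\ell^{j+1}(p)\}$, Lemma 5.2 gives $\chi_p\le e^{c(j+1)L}$. Summing over $j\ge1$ proves (i) for $N\ge N_0$.

(ii) Fix a small $\epsilon\in(0,1)$. For $r<p$, let $k^*$ be the largest $k\le p$ with $I_{r,k}\le\epsilon$. Under $\eta_{r,k^*}$, the process
$$
S_k=\bar W_{r,k}\,\bar Q_{k,k^*}(1)(X_k),\qquad r<k\le k^*,
$$
is a martingale with mean one. By Lemma 5.2, its terminal variance is at most $c\epsilon$. That lemma and (5.1) also give $\|\bar Q_{k,k^*}(1)-1\|\le c\sqrt\epsilon$. Since $\bar Q_{k,k^*}(1)\ge\delta$, Doob's inequality yields
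$$
\eta_{r,k^*}(\Theta)\le c\epsilon,\qquad\text{where }\Theta=\max_{r<k\le k^*}(\bar W_{r,k}-1)^2 .
$$

Suppose that $\rho_r^N=1$. By (5.1), the empirical mean $\bar\Theta=\eta^N_{r,k^*}(\Theta)$ has conditional expectation at most $c\epsilon$. If $\bar\Theta<1$, all the criteria on this branch up to time $k^*$ are at most $\bar\Theta/(1-\sqrt{\bar\Theta})^2$.

Choose $\epsilon$ small in terms of $\underline a$ and $\delta$. Then, with conditional probability at least $1/2$, no resampling occurs in $(r,k^*]$. This is also trivially true if $k^*=r$. When this happens, call the resampling time $r$ *long*.

Two long times $r<r'<p$ satisfy $I_{r,r'}>\epsilon$. There are therefore at most $L/\epsilon+1$ long times in $[\ell,p)$, and the sum in (ii) is at most $2(L/\epsilon+1)$.

(iii) Let $\phi_r(x)=\mathbb E[\bar W_{r,p}^s\phi(X_p)\mid X_r=x]$. Then $\Delta_{r,p}(\bar W_{r,p}^s\phi)$ is the sum of $\sqrt N(\pi_r^N-\pi_r)(\phi_r)$ and a conditionally centered, normalized i.i.d. sum.

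The i.i.d. sum has conditional third absolute moment at most $c\|\phi\|^3$, by (5.1), Lemma 5.2 and the Marcinkiewicz–Zygmund inequality. By (ii), these terms contribute at most $c\|\phi\|^3$ in total.

By Lemma 5.1, the other terms contribute at most $c\sum_r\operatorname{osc}(\phi_r)^3$. For $\ell<r\le p$ we have
$$
\phi_{r-1}=M_r(\bar G_r^s\phi_r),\qquad \|\phi_r\|\le c\|\phi\|,\qquad
M_r|\bar G_r^s-1|\le c\operatorname{Var}_{\nu_r}(\bar G_r)^{1/2}\le c\sqrt{\iota_r}.
$$
Hence
$$
\operatorname{osc}(\phi_{r-1})\le(1-\delta)\operatorname{osc}(\phi_r)+c\sqrt{\iota_r}\,\|\phi\|.
$$
Young's convolution inequality gives $\sum_{\ell\le r<p}\operatorname{osc}(\phi_r)^2\le c(1+L)\|\phi\|^2$. The bound on the cubes follows. ∎

Define the good event
$$
\Omega_p=\big\{r^N(p)\ge\ell(p),\ \eta_p^N(\bar W_p^{\rho^N})\ge1/2\big\}.
$$
Let $\Omega_0$ be the whole space and $\chi_0=1$. Lemmas 5.2 and 5.3, with Markov's inequality, give
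$$
\chi_p\le c\ \text{ on }\Omega_p,\qquad \mathbb P(\Omega_p^c)\le\mathbb E[\chi_p1_{\Omega_p^c}]\le c/N.\tag{5.4}
$$

### 5.3. Local errors

Center $f$ so that $\pi_n(f)=0$. By (5.2), $\|h_k\|\le c\lambda^{n-k}$. Put
$$
g_k=\bar G_kh_k,\qquad \beta_k=\nu_k(g_k^2)\le c\lambda^{2(n-k)},\qquad \zeta_k(x)=\operatorname{Var}_{M_k(x,\cdot)}(g_k).
$$
Since $\nu_k(g_k)=0$, (5.1) gives
$$
\delta\beta_k\le\zeta_k\le M_k(g_k^2)\le\beta_k/\delta.
$$
By (2.1), $v_k^\rho=\beta_k$ if $\rho_{k-1}=1$. Otherwise, $v_k^\rho=\eta_{k-1}^\rho\big((\bar W_{k-1}^\rho)^2\zeta_k\big)$.

Write $v_k=v_k^{\rho^N}$, and define
$$
e_k=\sqrt N\pi_k^N(h_k),\qquad
d_k=\sqrt N\sum_iu_k^i\big(g_k(X_k^i)-\mathbb E[g_k(X_k^i)\mid\mathcal F_{k-1}]\big),
$$
$$
v_k^N=\mathbb E[d_k^2\mid\mathcal F_{k-1}],\qquad \kappa_k=N^{3/2}\sum_i(u_k^i)^3\le B^{3/2}.
$$
Thus $e_0=0$, and $e_n$ is the error to be studied. We have
$$
v_k^\rho\ge\delta\beta_k\ \text{ for all }\rho,\qquad v_k\le\chi_{k-1}\beta_k/\delta,\qquad \delta\beta_k\le v_k^N\le B\beta_k/\delta .\tag{5.5}
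$$
The conditional third absolute moments of the summands of $d_k$ add up to at most $c\lambda^{n-k}\beta_k\kappa_k$.

For $1\le k<n$, write $\bar W=\bar W_{r,k}$ and set $T_{r,k}=1+\sum_F|\Delta_{r,k}(F)|$. The sum runs over the five functions
$$
\bar W,\quad \bar W^2,\quad \bar W^3,\quad \lambda^{k-n}\bar Wh_k,\quad \bar W^2\zeta_{k+1}/\beta_{k+1},
$$
with $0/0=0$. Lemma 5.3 gives
$$
\sum_{\ell(k)\le r<k}\mathbb E[\rho_r^NT_{r,k}^3]\le c.\tag{5.6}
$$

For $m\ge1/2$, we have $|y/m^2-y_0|\le4|y-y_0|+6|y_0||m-1|$. Apply this with $m=\eta_k^N(\bar W)$, and use (3.2) for $e_k$. On $\Omega_k\cap\{r^N(k)=r\}$ we obtain
$$
|e_k|\le c\lambda^{n-k}T_{r,k},\qquad \sqrt N|C_k^N-C_{r,k}|\le cT_{r,k}.\tag{5.7}
$$
If moreover $\rho_k^N=0$, then $v^N_{k+1}=\eta_k^N(\bar W^2\zeta_{k+1})/m^2$ and $\sqrt N\kappa_{k+1}=\eta_k^N(\bar W^3)/m^3$. Hence
$$
\sqrt N|v^N_{k+1}-v_{k+1}|\le c\beta_{k+1}T_{r,k},\qquad \sqrt N\kappa_{k+1}\le cT_{r,k}.\tag{5.8}
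$$

**Lemma 5.4.** *For $1\le k\le n$,*
$$
\mathbb E|e_k-e_{k-1}-d_k|\le\frac{c\lambda^{n-k}}{\sqrt N},\qquad
\mathbb E|v_k^N-v_k|\le\frac{c\beta_k}{\sqrt N},\qquad
\mathbb E\kappa_k\le\frac c{\sqrt N}.
$$

*Proof.* Let $D_k=\sum_iu_k^i\bar G_k(X_k^i)$. By (5.3), $D_ke_k=e_{k-1}+d_k$. Lemma 5.1 and (5.3) give $\|D_k-1\|_2\le c/\sqrt N$ and $\|e_k\|_2\le c\lambda^{n-k}$. This proves the first bound.

On $\{\rho^N_{k-1}=1\}$, we have $\kappa_k=N^{-1/2}$ and
$$
v_k^N-v_k=(\pi_{k-1}^N-\pi_{k-1})(M_kg_k^2)-\big((\pi_{k-1}^N-\pi_{k-1})(M_kg_k)\big)^2,
$$
so Lemma 5.1 applies. On $\{\rho^N_{k-1}=0\}\cap\Omega_{k-1}$, use (5.8) and (5.6). On $\Omega_{k-1}^c$, use (5.4), (5.5) and $\kappa_k\le B^{3/2}$. ∎

### 5.4. The Gaussian coupling

We use the mean central limit theorem [10]. For independent centered variables $y_i$ with total variance $v>0$, the $\mathbb L_1$ Wasserstein distance between $\sum_iy_i$ and $\mathcal N(0,v)$ is at most $\sum_i\mathbb E|y_i|^3/v$.

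*Proof of Theorem 2.4(a).* Let $\xi_k$ be the Gaussian quantile transform of $d_k$ under its conditional law given $\mathcal F_{k-1}$. Atoms are split with a fresh uniform variable. Then $\xi_k$ is standard normal and independent of $\mathcal F_{k-1}$ and $\xi_{1:k-1}$.

The quantile coupling attains the Wasserstein distance. By (5.5),
$$
\mathbb E\big[\,|d_k-(v_k^N)^{1/2}\xi_k|\ \big|\ \mathcal F_{k-1}\big]\le c\lambda^{n-k}\kappa_k .
$$
By (5.5) and Lemma 5.4,
$$
\mathbb E\big|(v_k^N)^{1/2}-v_k^{1/2}\big|\le c\sqrt{\beta_k/N}\le c\lambda^{n-k}/\sqrt N.
$$
Both bounds are trivial when $\beta_k=0$. Together with Lemma 5.4, they give
$$
\mathbb E\big|e_k-e_{k-1}-v_k^{1/2}\xi_k\big|\le c\lambda^{n-k}/\sqrt N.
$$
Sum over $k$. ∎

### 5.5. The Berry–Esseen estimate

We use Lindeberg's replacement method and update the prediction of the future schedule at each step.

*Proof of Theorem 2.4(b).* For $0\le k<n$, let $\rho^{(k)}$ agree with $\rho^N$ up to time $k$ and follow the rule $C_j^\rho\ge a_j^\rho$ afterwards. It is $\mathcal F_k$-measurable. For $k\ge1$, it equals $\rho^{(k-1)}$ outside the event
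$$
\mathcal M_k=\{\rho_k^N\ne\rho_k^{(k-1)}\}.
$$
Put
$$
s_k^2=\sum_{j\le k}v_j,\qquad
\tau_k^2=\sum_{k<j\le n}v_j^{\rho^{(k)}},\qquad
\tilde\tau_k^2=\sum_{k<j\le n}v_j^{\rho^{(k-1)}}\quad(k\ge1).
$$
The variables $s_k$ and $\tilde\tau_k$ are $\mathcal F_{k-1}$-measurable, and $\tau_{k-1}^2=v_k+\tilde\tau_k^2$. Since $\beta_n\ge\delta\underline v$, (5.5) shows that $\tau_k^2$, $\tilde\tau_k^2$, $v_n$ and $v_n^N$ are all at least $\delta^2\underline v$.

Fix $x$ and define
$$
H(y,s,\tau)=\Phi\Big(\frac{x\sqrt{s^2+\tau^2}-y}{\tau}\Big),\qquad
H_k=H(e_k,s_k,\tau_k),\qquad \tilde H_k=H(e_k,s_k,\tilde\tau_k).
$$
Then $H_0=\Phi(x)$. All estimates below are uniform in $x$. We repeatedly use
$$
\sup_t|\Phi(\alpha t)-\Phi(t)|\le|\log\alpha|,\qquad\alpha>0.\tag{5.9}
$$

*Step 1: replacing one increment.* Let $1\le k<n$. Given $\mathcal F_{k-1}$, the function $\varphi=H(\cdot,s_k,\tilde\tau_k)$ is fixed, and its first three derivatives are bounded by $c$. For an independent standard normal $\xi$,
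$$
\mathbb E[\varphi(e_{k-1}+\sqrt{v_k}\,\xi)\mid\mathcal F_{k-1}]=H_{k-1}.
$$
In $\varphi(e_k)$, first replace $e_k$ by $e_{k-1}+d_k$. Next replace the summands of $d_k$, one at a time, by Gaussians with the same conditional variances. Finally replace $v_k^N$ by $v_k$. Taylor's formula and Lemma 5.4 give
$$
|\mathbb E\tilde H_k-\mathbb EH_{k-1}|
\le c\,\mathbb E\big[|e_k-e_{k-1}-d_k|+\lambda^{n-k}\kappa_k+|v_k^N-v_k|\big]
\le\frac{c\lambda^{n-k}}{\sqrt N}.\tag{5.10}
$$

*Step 2: updating the schedule.* By (5.9), both $H_k$ and $\tilde H_k$ lie within $c(|e_k|+s_k^2)$ of $\Phi(x)$. Hence
$$
|H_k-\tilde H_k|\le c(|e_k|+s_k^2)1_{\mathcal M_k}.
$$
This bound does not involve the future schedule.

By (5.4) and (5.5), $s_k^2\le c\lambda^{n-k}+R$, where $R\ge0$ and $\mathbb ER\le c\lambda^{n-k}/N$. By (5.4) and the Cauchy–Schwarz inequality, the event $\Omega_k^c$ contributes at most $c\lambda^{n-k}/\sqrt N$ to the expectation.

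Consider now $\Omega_k\cap\{r^N(k)=r\}$, and let $a_m$ be the threshold in force. On $\mathcal M_k$, this threshold lies between $C_k^N$ and $C_{r,k}$. By (5.7),
$$
1_{\mathcal M_k}\le\frac{1+N(C_k^N-C_{r,k})^2}{1+N(a_m-C_{r,k})^2}\le\frac{cT_{r,k}^2}{1+N(a_m-C_{r,k})^2}.
$$
We bound $1\{r^N(k)=r\}$ by $\rho_r^N$ and split according to $m$. The event that $r$ is the $m$th resampling time, and the value of $T_{r,k}$ on that event, depend only on $a_0,\dots,a_{m-1}$ and the simulation noise. They are therefore independent of $a_m$. Using (5.7) and (5.6), we get
$$
\mathbb E\big[(|e_k|+\lambda^{n-k})1_{\mathcal M_k\cap\Omega_k}\big]
\le c\lambda^{n-k}\omega_k\sum_{\ell(k)\le r<k}\mathbb E[\rho_r^NT_{r,k}^3]\le c\lambda^{n-k}\omega_k.
$$
Thus
$$
\mathbb E|H_k-\tilde H_k|\le c\lambda^{n-k}(\omega_k+N^{-1/2}).\tag{5.11}
$$

*Step 3: the last increment.* The variables $y=x\sigma_{\rho^N}$ and $z=y/\sqrt N$ are $\mathcal F_{n-1}$-measurable, and $H_{n-1}=\Phi((y-e_{n-1})/\sqrt{v_n})$. We claim that
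$$
|\mathbb P(e_n\le y)-\mathbb EH_{n-1}|\le c/\sqrt N.\tag{5.12}
$$
The event $\{e_n\le y\}$ can be written as
$$
\Big\{\sqrt N\sum_iu_n^i\,\bar G_n(X_n^i)\big(f(X_n^i)-z\big)\le0\Big\}.
$$
Given $\mathcal F_{n-1}$, the summands are independent. Their sum has mean $e_{n-1}-y\bar D$, where $\bar D=\pi_{n-1}^N(M_n\bar G_n)\in[\delta,1/\delta]$. Its variance $v(z)$ satisfies $|v(z)-v_n^N|\le c|z|$ for $|z|\le1$. Choose a constant $z_0\le1$ such that $v(z)\ge\delta^2\underline v/2$ for $|z|\le z_0$.

On $\{|z|\le z_0\}$, the classical Berry–Esseen theorem gives
$$
\Big|\mathbb P(e_n\le y\mid\mathcal F_{n-1})-\Phi\Big(\frac{y\bar D-e_{n-1}}{\sqrt{v(z)}}\Big)\Big|\le c\kappa_n.
$$
Put $t=y-e_{n-1}$, so that $y\bar D-e_{n-1}=\bar Dt+(\bar D-1)e_{n-1}$. We pass to $H_{n-1}$ in three replacements.

- By (5.9), replacing the numerator by $t$ costs at most $c|\bar D-1|(1+|e_{n-1}|)$.
- Replacing $v(z)$ by $v_n^N$ costs at most $c|z||t|e^{-t^2/c}\le c(1+|e_{n-1}|)/\sqrt N$.
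- By (5.9), replacing $v_n^N$ by $v_n$ costs at most $c|v_n^N-v_n|$.

By Lemmas 5.1 and 5.4, each of these errors, and $\kappa_n$, has expectation at most $c/\sqrt N$.

On $\{|z|>z_0\}$, Markov's inequality gives
$$
|1_{e_n\le y}-1_{y>0}|+|H_{n-1}-1_{y>0}|\le\frac{|e_n|+|e_{n-1}|+\sqrt{v_n}}{z_0\sqrt N}.
$$
The numerator has bounded expectation, by Lemma 5.1, (5.4) and (5.5). This proves (5.12).

Adding (5.12) to the sums of (5.10) and (5.11) over $1\le k<n$ completes the proof. ∎

**Remark 5.5.** Coupling with $\rho^*$ cannot give this result. Let the $X_k$ be i.i.d. Bernoulli$(1/5)$, let every $G_k$ be the potential $G_1$ of Section 4.3, and let the thresholds be uniform on $[1/2,3/2]$. Since $C_{k-1,k}=1$ and $C_{k-2,k}=3$, the blocks of $\rho^*$ have length at most two.

Given the earlier blocks, the first decision in a block differs from the limiting decision with probability $\mathbb E\min(|C_1^N-1|,1/2)$. By Lemma 3.3(i), this is at least $c'/\sqrt N$ for large $N$. Therefore
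$$
\mathbb P(\rho^N_{1:n}=\rho^*_{1:n})\le(1-c'/\sqrt N)^{\lfloor n/2\rfloor},
$$
which tends to zero when $n/\sqrt N\to\infty$. The Berry–Esseen bound of Theorem 2.4 holds for every $n$.

### 5.6. Related work

The reduction to reference algorithms comes from [5]. The CLT of Douc and Moulines [9] also excludes ties. Those in [1, 14] rest on the convergence of the schedule to a deterministic one. Crisan and Obanubi [3] study random resampling times in continuous time.

Time-uniform $\mathbb L_p$ bounds under ESS control are due to [15], and Huggins and Roy [11] give divergence bounds under a stronger notion of ESS. Del Moral and Tindel [7] proved a Berry–Esseen theorem on a fixed horizon, with resampling at every step.

Del Moral and Gerber [6] obtain long-time error bounds for the bootstrap filter under conditions much weaker than (M). We have not extended Theorem 2.4 to such conditions, or to other criteria and resampling schemes.

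## Appendix

*Proof of Lemma 4.2.* The first part is the argument of Deneufchâtel, Duchamp, Hoang Ngoc Minh and Solomon [8]. The second is Liouville's classical argument that Gaussian integrals are not elementary.

Fix a finite alphabet, and order words by length and then lexicographically. Suppose that there is a non-trivial relation $\sum_wc_wJ_w=0$ with $c_w\in\mathbb K$. Choose one whose largest word $w_0$ is minimal, and normalize it so that $c_{w_0}=1$. Clearly $w_0\ne\emptyset$. Differentiation gives
$$
\sum_w\Big(c_w'+\sum_\alpha c_{\alpha w}e^{-\alpha t^2}\Big)J_w=0.
$$
This relation involves only words smaller than $w_0$, so all its coefficients vanish. In particular, $c_w$ is constant when $|w|=|w_0|$.

Write $w_0=\alpha_0w_1$. The function $q=-c_{w_1}\in\mathbb K$ then satisfies
$$
q'=\sum_\alpha b_\alpha e^{-\alpha t^2},\tag{A.1}
$$
with constants $b_\alpha$ that are not all zero.

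Every non-zero element of $\mathbb K$ can be written as $e^{\mu t^2}(R(t)+\epsilon(t))$. Here $R$ is a non-zero rational function, and $\epsilon,\epsilon'=O(e^{-bt^2})$ as $t\to+\infty$ for some $b>0$. After subtracting a constant from $q$, we may assume that its representation does not have both $\mu=0$ and $R$ constant. Then $R'+2\mu tR\ne0$.

Compare the leading terms in (A.1). We find $\mu=-\alpha$, where $\alpha$ is the smallest letter with $b_\alpha\ne0$, and
$$
R'-2\alpha tR=b_\alpha.
$$
A pole of $R$ would give a pole on the left side. A non-zero polynomial $R$ would give a left side of positive degree. This is a contradiction. ∎

*Proof of Lemma 5.2.* Let $\Lambda(s)=\log\eta_{r,k}(W_{r,k}^s)$ for $0\le s\le9$. Then $\Lambda''(s)$ is the variance of $\sum_{r<j\le k}\log G_j(X_j)$ under the law proportional to $W_{r,k}^s\,d\eta_{r,k}$.

Under this law, $X_{r:k}$ is a Markov chain with kernels
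$$
R_j(x,dy)\propto M_j(x,dy)\,G_j(y)^s\,\mathbb E[W_{j,k}^s\mid X_j=y].
$$
By (M), $b^{-1}\nu_j\le R_j(x,\cdot)\le b\nu_j$ with $b=\delta^{-11}$.

*Upper bound.* The variance of $\log G_i(X_i)$ is at most $b\iota_i$, and $\operatorname{osc}(R_j\log G_j)\le2b\sqrt{\iota_j}$. Each kernel contracts oscillations by a factor $1-1/b$. For $i<j$, it follows that
$$
\big|\operatorname{Cov}(\log G_i(X_i),\log G_j(X_j))\big|\le2b^{3/2}(1-1/b)^{j-i-1}\sqrt{\iota_i\iota_j}.
$$
Summing gives $\Lambda''(s)\le cI_{r,k}$.

*Lower bound.* We use the standard splitting construction. Write $R_j=b^{-1}\nu_j+(1-b^{-1})R_j'$, and choose between the two kernels with independent coins. Let $\mathcal J$ be the set of $j\in(r,k]$ such that the regenerating kernel is chosen at both steps $j$ and $j+1$. For $j=k$ we require this only at step $k$.

Given the coins and $(X_j)_{j\notin\mathcal J}$, the variables $X_j$, $j\in\mathcal J$, are independent with laws $\nu_j$. Hence
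$$
\Lambda''(s)\ge\mathbb E\sum_{j\in\mathcal J}\iota_j\ge b^{-2}I_{r,k}.
$$

Finally, $\Lambda(0)=0$, so for integer $s$,
$$
\log\eta_{r,k}(\bar W_{r,k}^s)=\Lambda(s)-s\Lambda(1)=\sum_{j=1}^{s-1}(s-j)\big(\Lambda(j+1)-2\Lambda(j)+\Lambda(j-1)\big).
$$
Each second difference lies between $b^{-2}I_{r,k}$ and $cI_{r,k}$. ∎
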